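\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Draw}{\mathsf{Draw}}
\newcommand{\Pred}{\mathsf{Pred}}
\newcommand{\qt}{\tilde{q}}
\newcommand{\Zt}{\tilde{Z}}
\newcommand{\Xb}{\bar{X}}
\newcommand{\Yb}{\bar{Y}}
\newcommand{\eps}{\epsilon}
\newcommand{\cond}{\,|\,}

\title{Nonlinear Filtering in Subexponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The optimal filter for a stationary $d$-dimensional diffusion, started from a known
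state, is shown to be computable on a fixed time interval with
$\exp(O(d^{3/4}\log^{1/2}d))$ operations and polynomial memory. The algorithm samples
the posterior law of the whole signal path, with inverse-polynomial expected error in
total variation. The noise is additive, the drift and the sensor have bounded
derivatives, and the invariant law satisfies a Poincar\'e inequality. No locality,
convexity or low-rank structure is assumed, and the signal-to-noise ratio may be any
constant. The cost remains $e^{o(d)}$ if the initial mean-square error and the Poincar\'e
constant are slightly smaller than $d$. Importance sampling pays exponentially for all
the information supplied to the filter. The recursion developed here pays, apart from
fluctuations, only for that supplied in one short time step. An on-line version and
three classes of examples are also given.
\end{abstract}

\section{Introduction} \label{se:intro}

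Consider a signal $(X_t\in\R^d,\,t\ge0)$ and an observation $(Y_t\in\R^m,\,t\ge0)$
satisfying
\begin{equation}
dX_t=f(X_t)\,dt+\sigma\,dW_t,\qquad Y_t=\int_0^th(X_s)\,ds+B_t, \label{eq:model}
\end{equation}
where $\sigma$ is a constant $d\times d$ matrix, and $W$ and $B$ are Brownian motions,
independent of each other and of $X_0$. We write $Y_s^t$ for the increments of $Y$ over
$[s,t]$. Suppose for the moment that $X_0$ is revealed to the observer. The filter
$\Pi_t$ is then the law of $X_t$ given $(X_0,Y_0^t)$. This paper asks how the work needed
to compute it grows with $d$.

General-purpose methods need an amount of work exponential in $d$. For Monte Carlo
methods, this ``curse of dimensionality'' has an information theoretic cause. When the
log-weights are concentrated, importance sampling needs about $e^{D}$ samples, where $D$
is the relative entropy of the target with respect to the proposal \cite{chdi}. If the
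proposal is the prior law of the signal path, the mean of $D$ is the mutual information
\begin{equation}
I(X;Y_0^T\cond X_0)=\tfrac12\E[\Pi]_T,\qquad
[\Pi]_t:=\int_0^t\Pi_s\big(|h-\Pi_sh|^2\big)\,ds. \label{eq:qv}
\end{equation}
(Conditional mutual informations are averaged throughout.) This identity is Duncan's
\cite{dunc}. Newton \cite{newt} showed that, for a filter evolving on his Hilbert
information manifold, $[\Pi]$ is the quadratic variation of the filter in the Fisher
metric; he left the construction of approximations open. When a positive fraction of
the coordinates is observed, $[\Pi]_T$ is of order $d$. Resampling does not cure this,
and the collapse of particle filters is well documented in both discrete and continuous
time \cite{bbl,skp}.

We show that the exponential cost is not inherent in the problem. If the signal is
stationary, the coefficients are Lipschitz, and the invariant law satisfies a Poincar\'e
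inequality, all with constants independent of $d$, then the posterior can be sampled with
\[
\exp\big(O(d^{3/4}\log^{1/2}d)\big)
\]
operations (Theorem \ref{th:main}). The algorithm treats $f$ and $h$ as black boxes, and
the posterior may have arbitrarily many modes.

The reason is as follows. Cut $[0,T]$ into $n$ blocks of length $u$. For $0\le i<j\le n$,
let $I_{i,j}$ be the mutual information between signal block $i+1$ and observation block
$j$, given the signal up to time $iu$ and the observation up to time $(j-1)u$. By the
chain rule, the sum of the whole triangular array $(I_{i,j})$ is (\ref{eq:qv}). Now
suppose that we wish to sample signal block $i+1$, given the earlier signal and the
first $j$ observation blocks. We can propose from the same problem with $j-1$ blocks,
and accept according to a predictive likelihood computed from the problem $(i+1,j)$.
This takes about $\exp(I_{i,j})$ trials. Both subproblems have a lag $j-i$ smaller by
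one, and so each branch of the recursion meets just one entry of each lag. Stationarity
makes $I_{i,j}$ a function of the lag alone. The sum along \emph{every} branch is
therefore
\begin{equation}
\sum_{i=0}^{n-1}I_{i,n}=\tfrac12\E\big([\Pi]_T-[\Pi]_{T-u}\big)=O(d/n). \label{eq:tele}
\end{equation}
Fluctuations add roughly $\sqrt d$ at each of the $n$ levels, and the two contributions
balance when $n$ is about $d^{1/4}$. Two difficulties remain. The recursion visits many
atypical states, at which its answers are wrong, and these errors must not compound.
Also, its acceptance thresholds depend on the model and have to be learned.

Earlier approaches to high dimension exploit spatial or parametric structure. Rebeschini
and van Handel \cite{reva} obtain dimension-free bounds on local marginals for weakly
interacting systems on graphs; see \cite{ning} for a recent block method. Space-time and
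nested particle filters use factorisations across coordinates \cite{bcjkz,nls}.
Projection filters \cite{bhl}, tensor-train methods \cite{myz} and mean-field methods
\cite{mfyy} need the posterior to be close to a chosen family. The closest work is that
of Park and Ionides \cite{paio}, who also subdivide time so that information enters
gradually. Their bounds depend on the quality of a guide function, which approximates
the likelihood of future observations and must be supplied. Here that likelihood is
computed, with a guarantee. We know of no earlier $e^{o(d)}$ bound for the present class
of models, even for an Ornstein--Uhlenbeck signal with a general Lipschitz sensor.

Several of our ingredients are familiar. The basic step is a randomised arc reversal
\cite{shac}, and nested and look-ahead estimates of likelihoods appear in
\cite{nls,lcl}. The expectation that translation invariance and a known boundary should
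remove computational barriers comes from threshold saturation in spatially coupled codes
and compressed sensing \cite{kru,djm}. Those results concern message passing on
particular random ensembles, whereas ours holds for each model in the class.

Section \ref{se:nested} constructs the sampler for an abstract hidden Markov model.
Section \ref{se:main} applies it to (\ref{eq:model}) and proves the main theorem. Section
\ref{se:long} deals with long time intervals. Section \ref{se:examples} gives examples,
including two that explain the hypotheses, and section \ref{se:concl} discusses what
remains open.

\section{Nested Rejection Sampling} \label{se:nested}

Let $x=(x_0,\ldots,x_n)$ be a Markov chain on a standard Borel space, with initial law
$\rho$ and transition kernel $P$. Given $x$, let $y_1,\ldots,y_n$ be independent, with
$y_k$ having density $g(x_k,\cdot)$ with respect to a probability measure $\nu$. We
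assume that $g>0$, and that $g(\cdot,y_k)$ is bounded for each value of $y_k$. Let $\pi$
be the law of $x$ given $y=(y_1,\ldots,y_n)$. An \emph{elementary call} is an evaluation
of $g$, or a draw from $\rho$, from $P(z,\cdot)$ or from $g(z,\cdot)\nu$. Total variation
distance is normalised to lie in $[0,1]$.

For $0\le i<j\le n$ let
\[
Z_{i,j}(x_i):=\int\prod_{k=i}^{j-1}P(x_k,dx_{k+1})\,g(x_{k+1},y_{k+1}),\qquad
q_{i,j}:=\frac{Z_{i,j}}{Z_{i,j-1}},
\]
where $Z_{i,i}:=1$, and let $q_{j,j}(z):=g(z,y_j)$ for $j\ge1$. Thus $q_{i,j}(x_i)$ is
the density of $y_j$ given $x_0,\ldots,x_i$ and $y_1,\ldots,y_{j-1}$. We call $j-i$ the
\emph{lag}. Dependence on $y$ is suppressed, and a function written without its
arguments is evaluated along the true path $x$. For a vector of \emph{centres}
$c=(c_0,\ldots,c_n)$ and a \emph{width} $w\ge0$, let
\[
\ce(c,w):=\big\{|\log q_{i,j}-c_{j-i}|\le w
 \text{ for all }0\le i\le j\le n,\ j\ge1\big\}.
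\]

\subsection{The Recursion}

Fix $c$, $w$ and $0<\eps\le1/(6n^2)$, and set
\begin{equation}
\theta_\ell:=\eps^{-2}e^{c_\ell+w},\qquad
M_\ell:=\big\lceil2\eps^{-5}e^{c_{\ell-1}-c_\ell+2w}\big\rceil. \label{eq:param}
\end{equation}
We define two randomised procedures by induction on the lag. $\Draw_{i,j}(z)$ returns a
candidate for $x_{i+1}$, or fails. $\Pred_{i,j}(z)$ returns an estimate of $q_{i,j}(z)$.
Every call uses fresh randomness.
\begin{enumerate}
\item[(R1)] $\Draw_{i,i}(z)$ samples $P(z,\cdot)$, and $\Pred_{j,j}(z)$ returns
 $g(z,y_j)$.
\item[(R2)] Let $\ell=j-i\ge1$. A \emph{trial} at $(i,j,z)$ calls $\Draw_{i,j-1}(z)$. If
 this fails, the trial has weight $0$. If it returns $z'$, the trial has weight
 $\min\{\Pred_{i+1,j}(z'),\theta_{\ell-1}\}$.
\item[(R3)] $\Pred_{i,j}(z)$ returns the average weight of $M_\ell$ such trials.
\item[(R4)] $\Draw_{i,j}(z)$ makes $M_\ell$ such trials, and accepts each with
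 probability equal to its weight divided by $\theta_{\ell-1}$. It returns the point $z'$
 of the first accepted trial, and fails if there is none.
\end{enumerate}
A trial makes at most two calls of lag $\ell-1$. Hence a call of lag $\ell$ makes at most
$\prod_{k=1}^\ell2M_k$ elementary calls.

With $y$ fixed, let $K_{i,j}(z,\cdot)$ be the sub-probability law of the point returned
by $\Draw_{i,j}(z)$, and let $\qt_{i,j}(z)$ be the mean of $\Pred_{i,j}(z)$. For $i<j$
let $v_{i,j}(z')$ be the mean of $\min\{\Pred_{i+1,j}(z'),\theta_{\ell-1}\}$. Then
\begin{equation}
\qt_{i,j}(z)=\int K_{i,j-1}(z,dz')\,v_{i,j}(z'). \label{eq:qtil}
\end{equation}
A trial is accepted with probability $\qt_{i,j}(z)/\theta_{\ell-1}$, and so
$K_{i,j}(z,\cdot)$ has mass
\[
s_{i,j}(z):=1-\big(1-\qt_{i,j}(z)/\theta_{\ell-1}\big)^{M_\ell}.
\]
By induction, all these quantities are strictly positive. An accepted point has law
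proportional to $K_{i,j-1}(z,dz')v_{i,j}(z')$. Therefore
\begin{equation}
\qt_{i,j}(z)K_{i,j}(z,dz')=r_{i,j}(z,z')\,K_{i,j-1}(z,dz')\,\qt_{i+1,j}(z'),
\label{eq:swap}
\end{equation}
where
\[
r_{i,j}(z,z'):=s_{i,j}(z)\,\frac{v_{i,j}(z')}{\qt_{i+1,j}(z')}\in(0,1].
\]
Equation (\ref{eq:swap}) is Bayes' formula with a loss of mass. It holds at every state,
typical or not, and mass is never gained. This is what prevents errors from compounding.
Let
\[
\Zt_{i,j}(z):=\prod_{k=i+1}^j\qt_{i,k}(z),\qquad
R_{i,j}:=\prod_{i\le k<l\le j}r_{k,l}(x_k,x_{k+1}).
\]

\begin{lemma} \label{le:reverse}
For $i<j$ and any $z$, $\int\qt_{i,j}(z)\,\nu(dy_j)\le1$. Furthermore, as measures in
$(x_{i+1},\ldots,x_j)$,
\begin{equation}
\Zt_{i,j}(x_i)\prod_{k=i}^{j-1}K_{k,j}(x_k,dx_{k+1})
 =R_{i,j}\prod_{k=i}^{j-1}P(x_k,dx_{k+1})\,g(x_{k+1},y_{k+1}). \label{eq:reverse}
\end{equation}
\end{lemma}

\begin{proof}
The kernel $K_{i,j-1}$ does not depend on $y_j$, and $v_{i,j}\le\qt_{i+1,j}$. So the
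first claim follows from (\ref{eq:qtil}) by downward induction on $i$, starting from
$\qt_{j,j}=g(\cdot,y_j)$. Applying (\ref{eq:swap}) at $(i,j),\ldots,(j-1,j)$ in turn gives
\[
\qt_{i,j}(x_i)\prod_{k=i}^{j-1}K_{k,j}(x_k,dx_{k+1})
 =g(x_j,y_j)\prod_{k=i}^{j-1}r_{k,j}\,K_{k,j-1}(x_k,dx_{k+1}).
\]
Since $K_{j-1,j-1}=P$, (\ref{eq:reverse}) follows by induction on $j$.
\end{proof}

The next lemma shows that little mass is lost along the true path.

\begin{lemma} \label{le:good}
There is an event $\cg\subseteq\ce(c,w)$, determined by $(x,y)$, such that
$\PR(\ce(c,w)\setminus\cg)\le3n^2\eps$, and on which, for all $i<j$,
\begin{gather}
r_{i,j}\ge1-3\eps,\qquad M_{j-i}\,\qt_{i,j}\ge\theta_{j-i-1}/\eps, \label{eq:good1}\\
\eps^2/2\le\qt_{i,j}/q_{i,j}\le1/\eps,\qquad\Zt_{i,j}\le Z_{i,j}/\eps. \label{eq:good2}
\end{gather}
In particular, on $\cg$, the variance of $\Pred_{i,j}(x_i)$ with respect to its own
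randomness is at most $\eps\qt_{i,j}^{\,2}$.
\end{lemma}

\begin{proof}
For each $i<j$, the three variables
\begin{equation}
\frac{\qt_{i,j}}{q_{i,j}},\qquad\frac{\Zt_{i,j}}{Z_{i,j}},\qquad
\frac{R_{i,j}}{s_{i,j}}\,\frac{Z_{i,j}}{\Zt_{i,j}} \label{eq:three}
\end{equation}
have mean at most $1$. For the first two this follows from the first claim of Lemma
\ref{le:reverse}, since the denominators are the true conditional densities. For the
third, note that the law of $(x_{i+1},\ldots,x_j)$ given $x_i$ and $y_{i+1},\ldots,y_j$ is
the product on the right of (\ref{eq:reverse}), without $R_{i,j}$, divided by $Z_{i,j}$.
The product of kernels on the left has mass at most $s_{i,j}$. So the corresponding
conditional mean of $R_{i,j}$ is at most $s_{i,j}\Zt_{i,j}/Z_{i,j}$.

Let $\cg$ be the part of $\ce(c,w)$ on which all the variables (\ref{eq:three}) are at
most $1/\eps$. There are at most $n^2$ pairs $i<j$, and so Markov's inequality gives the
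probability bound. The upper bounds in (\ref{eq:good2}) hold by definition. The variance
claim follows from the second inequality in (\ref{eq:good1}), because $\Pred_{i,j}$ is an
average of $M_{j-i}$ independent, identically distributed variables with values in
$[0,\theta_{j-i-1}]$.

We prove the remaining inequalities on $\cg$ by induction on $\ell=j-i$. Fix $(x,y)$ and
let $U=\Pred_{i+1,j}(x_{i+1})$. Its mean is
$\qt_{i+1,j}\le q_{i+1,j}/\eps\le\eps\theta_{\ell-1}$. Its second moment is at most
$2\qt_{i+1,j}^{\,2}$: if $\ell=1$ then $U$ is constant, and otherwise the inductive
hypothesis applies. Since $\min\{U,\theta\}\ge U-U^2/\theta$,
\begin{equation}
r_{i,j}/s_{i,j}=v_{i,j}/\qt_{i+1,j}\ge1-2\eps. \label{eq:clip}
\end{equation}
Every other factor of $R_{i,j}$ has lag less than $\ell$, and so
$R_{i,j}/s_{i,j}\ge1-3n^2\eps\ge1/2$. The bound on the third variable in
(\ref{eq:three}) now gives $\Zt_{i,j}\ge\eps Z_{i,j}/2$. Dividing by
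$\Zt_{i,j-1}\le Z_{i,j-1}/\eps$, we obtain $\qt_{i,j}\ge\eps^2q_{i,j}/2$. By
(\ref{eq:param}),
\[
M_\ell\,\qt_{i,j}\ge2\eps^{-5}e^{c_{\ell-1}-c_\ell+2w}\cdot\tfrac12\eps^2e^{c_\ell-w}
 =\theta_{\ell-1}/\eps.
\]
Hence $s_{i,j}\ge1-e^{-1/\eps}\ge1-\eps$, and (\ref{eq:clip}) gives $r_{i,j}\ge1-3\eps$.
\end{proof}

\subsection{The Sampler}

A \emph{weighted path} is generated as follows. Draw $z_0$ from $\rho$, and set
$z_{k+1}=\Draw_{k,n}(z_k)$ for $k=0,\ldots,n-1$. Give the path the weight
$\prod_{j=1}^n\Pred_{0,j}(z_0)$, or the weight $0$ if one of these $n$ draws fails. The
\emph{sampler} generates $N$ independent weighted paths, and returns one of them with
probability proportional to its weight. If all weights vanish it returns a default path.
Let $\hat\pi$ be the law of its output given $y$, and let $Z:=\int Z_{0,n}\,d\rho$.

\begin{proposition} \label{pr:sampler}
For any centres $c$ and width $w$,
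\[
\E\|\hat\pi-\pi\|_{\TV}\le1-\PR(\ce(c,w))+7n^2\eps+\PR\big(Z_{0,n}>\eps^2NZ/2\big).
\]
\end{proposition}

\begin{proof}
Fix $y$. Let $(z,\omega)$ be the first weighted path, and let $\Sigma$ be the sum of the
other weights. By (\ref{eq:reverse}), each weight has mean at most $Z$. Symmetry, and
Jensen's inequality in $\Sigma$, show that, for any measurable set $D$ of paths,
\[
\hat\pi(D)\ge\E\Big(\frac{N\omega}{\omega+NZ};\,z\in D\Big)
 \ge\E\Big(\frac{\omega}{Z}-\frac{\omega^2}{NZ^2};\,z\in D\Big),
\]
where the means are over the sampler's randomness. Let $m_2(z_0)$ be the second moment
of $\prod_j\Pred_{0,j}(z_0)$. Given $z_0$, this product is independent of the draws, and
has mean $\Zt_{0,n}(z_0)$. A second use of (\ref{eq:reverse}) gives
\begin{equation}
\hat\pi(D)\ge\int_DR_{0,n}\Big(1-\frac{m_2}{N\Zt_{0,n}Z}\Big)\,d\pi. \label{eq:lower}
\end{equation}
On $\cg$ we have $R_{0,n}\ge1-3n^2\eps$ and
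$m_2\le(1+\eps)^n\Zt_{0,n}^2\le2\Zt_{0,n}Z_{0,n}/\eps$. So the integrand in
(\ref{eq:lower}) is at least $1-4n^2\eps$ on
$\cg':=\cg\cap\{Z_{0,n}\le\eps^2NZ/2\}$. It follows that
$\|\hat\pi-\pi\|_{\TV}\le1-\PR(\cg'\cond y)+4n^2\eps$. Averaging over $y$ and using Lemma
\ref{le:good} completes the proof.
\end{proof}

\subsection{Learning the Centres}

We now allow the initial law to depend on an observed random variable $V$. Given $V$,
the model is as above with $\rho=\rho_V$, and $\pi$ is the law of $x$ given $(V,y)$.
Suppose that numbers $\gamma,w_0,I_0\ge0$ and $0<\eps\le1/(6n^2)$ are known, for which:
\begin{enumerate}
\item[(S1)] there exist constants $\gamma\ge c_0\ge c_1\ge\cdots\ge c_n\ge0$ such that
 $\PR(\ce(c,w_0))\ge1-\eps$;
\item[(S2)] $I(x_0;y\cond V)\le I_0$.
\end{enumerate}

\begin{proposition} \label{pr:abstract}
Suppose that (S1) and (S2) hold, and let $\eta\in(0,1)$. There is an algorithm, not
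requiring knowledge of $c$, whose output law $\hat\pi$ given $(V,y)$ satisfies
$\E\|\hat\pi-\pi\|_{\TV}\le24n^3\eps+\eta$. It stores $O(n)$ states, observations and
numbers, and makes at most
\begin{equation}
\exp\big(2\gamma+I_0/\eta+an(w_0+\log(1/\eps))\big) \label{eq:budget}
\end{equation}
elementary calls and scalar operations, where $a$ is a universal constant.
\end{proposition}

\begin{proof}
Let $w_1:=w_0+\log(4/\eps^2)$, $w:=w_0+w_1$, and
\[
M^*:=\big\lceil2\eps^{-5}e^{\gamma+3w}\big\rceil,\qquad
N:=\big\lceil2\eps^{-2}e^{1+I_0/\eta}\big\rceil.
\]
For $\ell=0,\ldots,n$ in turn, the algorithm simulates a new record $(x',y')$ from the
model with initial law $\rho_V$, and uses it to compute an estimate $\hat c_\ell$. It
sets $\hat c_0:=\log g(x_1',y_1')$. For $\ell\ge1$ it sets
$\hat c_\ell:=\log\Pred_{0,\ell}(x_0')$, where the procedure is run on the data $y'$, with
width $w$, centres $\hat c_0,\ldots,\hat c_{\ell-1}$, and $M^*$ in place of $M_\ell$.
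Finally, it runs the sampler on the actual data with parameters $(\hat c,w,N)$. It stops,
and returns a default path, if an estimate is $-\infty$ or the budget (\ref{eq:budget})
is exhausted. We first analyse it without the budget.

Call $\hat c_\ell$ \emph{accurate} if $|\hat c_\ell-c_\ell|\le w_1$. Each simulated record
has the same unconditional law as $(x,y)$. In particular, $\hat c_0$ is accurate with
probability at least $1-\eps$. Let $\ell\ge1$, condition on $V$ and on
$\hat c_0,\ldots,\hat c_{\ell-1}$, and suppose that these are accurate. Apply Lemma
\ref{le:good} to the new record, with horizon $\ell$, width $w$ and centres
$(\hat c_0,\ldots,\hat c_{\ell-1},c_\ell)$. The event $\ce$ for these parameters contains
$\ce(c,w_0)$, and the corresponding $M_\ell$ is at most $M^*$. On $\cg$, Chebyshev's
inequality therefore shows that $e^{\hat c_\ell}$ is within a factor $2$ of
$\qt_{0,\ell}$, except with probability $4\eps$. If this is so, and $\ce(c,w_0)$ occurs,
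then (\ref{eq:good2}) shows that $\hat c_\ell$ is accurate. After averaging, the
probability that $\hat c_\ell$ is the first inaccurate estimate is at most
$\eps+3n^2\eps+4\eps\le8n^2\eps$. So all the estimates are accurate, except with
probability $16n^3\eps$.

Let $\iota:=\log(Z_{0,n}/Z)$. Then $\E\iota=I(x_0;y\cond V)$ and $\E e^{-\iota}=1$. The
variable $\iota+e^{-\iota}-1$ is non-negative, exceeds $\iota-1$, and has mean at most
$I_0$. Hence $\PR(\iota>1+I_0/\eta)\le\eta$, and so $\PR(Z_{0,n}>\eps^2NZ/2)\le\eta$.

Given $V$, the vector $\hat c$ is independent of $(x,y)$. If it is accurate then
$\ce(\hat c,w)\supseteq\ce(c,w_0)$. Applying Proposition \ref{pr:sampler} conditionally on
$(V,\hat c)$, and averaging, we bound the error by
$16n^3\eps+\eps+7n^2\eps+\eta\le24n^3\eps+\eta$.

It remains to count operations. If $\hat c$ is accurate then, since
$c_{\ell-1}\ge c_\ell$, we have $2M_\ell\le8\eps^{-5}e^{c_{\ell-1}-c_\ell+4w}$. The product
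telescopes:
\[
\prod_{\ell=1}^n2M_\ell\le\Theta:=e^{\gamma}\big(8\eps^{-5}e^{4w}\big)^n.
\]
The total work is $O(n^2+n(M^*+N)\Theta)$. For a suitable $a$ this is less than
(\ref{eq:budget}), so that the budget is never exhausted when $\hat c$ is accurate. The
recursion has depth $n$, and each level keeps only a counter, a running sum and a
bounded number of states. The final selection can be made as the paths are generated,
by letting each new path replace the stored one with probability equal to its share of
the total weight so far.
\end{proof}

\section{The High-Dimensional Nonlinear Filter} \label{se:main}

We return to (\ref{eq:model}) on an interval $[0,T]$. What is known at time $0$ is
represented by a random variable $V$, with $(V,X_0)$ independent of $(W,B)$. Let $\rho_V$
be the law of $X_0$ given $V$, and let
\[
e_0:=\E|X_0-\E(X_0\cond V)|^2.
\]
The case of a known initial state is $V=X_0$, for which $e_0=0$. We assume that there are
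constants $L\ge1$, $\lambda\in[0,L]$ and $\kappa\ge1$ for which the following hold.
\begin{enumerate}
\item[(F1)] $f$ and $h$ are of class $C^1$; the operator norms of $Df$, $Dh$ and $\sigma$
 are at most $L$; and $\langle z-z',f(z)-f(z')\rangle\le\lambda|z-z'|^2$ for all $z,z'$.
 (The last condition always holds with $\lambda=L$.)
\item[(F2)] The law $\mu$ of $X_0$ is invariant for the signal, and
 $\mu(|f|^2+|h|^2)\le L^2d$.
\item[(F3)] $\Var_\mu(\varphi)\le\kappa\,\mu(|\nabla\varphi|^2)$ for all
 $\varphi\in C^1\cap L^2(\mu)$.
\end{enumerate}
From now on, $C$ denotes a quantity of the form $a\,(L(1+T)e^{\lambda T})^a$, where $a$ is
a universal constant that may change from line to line. An \emph{operation} is an
arithmetic step on real numbers (including a comparison, rounding, $\exp$ or $\log$), the
generation of a uniform or Gaussian variable, an evaluation of $f$ or $h$, or a draw from
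$\rho_V$.

Let $Q$ be the law of $(X_0,(W_t)_{t\le T})$ given $(V,Y_0^T)$. It determines the
posterior law of the signal path, and hence the filter at time $T$. The algorithm below
returns an initial state and the values of a noise path on a grid. We regard this path as
completed by independent Brownian bridges, and write $\hat Q$ for the law of the result
given $(V,Y_0^T)$.

\begin{theorem} \label{th:main}
Suppose that (F1--F3) hold. Let $\delta\in(0,1)$ and $p:=2+\log(d/\delta)$, and suppose
that $\kappa p^2\le d$. There is a randomised algorithm for which
$\E\|\hat Q-Q\|_{\TV}\le\delta$, and which always stops after at most
\begin{equation}
m\exp\Big(C\big(d^{3/4}\kappa^{1/4}p^{1/2}+e_0/\delta\big)\Big) \label{eq:cost}
\end{equation}
operations. The number of values of $Y$ that it reads, and of real numbers that it
stores, is polynomial in $C$, $d$, $m$ and $1/\delta$. Beyond the operations listed
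above, it needs only $\sigma$ and the numbers $d,m,T,L,\lambda,\kappa,e_0,\delta$.
\end{theorem}

\begin{remark} \label{re:main}
\begin{enumerate}
\item[(i)] For fixed $L$, $T$ and $\delta$, the cost is $me^{o(d)}$ whenever
 $\kappa=o(d/\log^2d)$ and $e_0=o(d)$. An upper bound may be used in place of $e_0$. If
 $\kappa$ is bounded and $e_0=0$, then any inverse-polynomial accuracy is reached at cost
 $m\exp(O(d^{3/4}\log^{1/2}d))$.
\item[(ii)] The algorithm also produces the Euler path driven by its output. If
 $\varphi:\R^d\to[0,1]$ is $1$-Lipschitz, then the average of $\varphi$ over the endpoints
 of $\lceil\delta^{-2}\rceil$ independent runs estimates $\E(\varphi(X_T)\cond V,Y_0^T)$
 with mean absolute error at most $3\delta$.
\item[(iii)] The matrix $\sigma$ may be singular. Neither reversibility of the signal nor
 stability of the filter is required.
\end{enumerate}
\end{remark}

The proof consists in verifying (S1) and (S2) for a discretisation of (\ref{eq:model}).

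\subsection{The Euler Model}

Let $u:=T/n$ and $\Delta:=u/k$, where $k$ is an even integer large enough that
$\Delta\le\min\{1,1/(L^2T)\}$. Define $\Xb$ on the grid of mesh $\Delta$ by $\Xb_0=X_0$ and
\[
\Xb_{t+\Delta}=\Xb_t+f(\Xb_t)\Delta+\sigma(W_{t+\Delta}-W_t).
\]
Extend it to be constant on each grid interval $[t,t+\Delta)$, and let
$\Yb_t:=\int_0^th(\Xb_s)\,ds+B_t$. A \emph{standardised} increment is an increment over
one grid interval, divided by $\sqrt\Delta$.

This is a model of the type considered in section \ref{se:nested}. We take $x_0=X_0$. For
$j\ge1$, the state $x_j$ consists of $\Xb_{(j-1)u}$ and the standardised increments of $W$
in the $j$th block; it determines $\Xb_{ju}$. The observation $y_j\in\R^{km}$ lists the
standardised increments of $\Yb$ in that block. The measure $\nu$ is standard Gaussian,
and
\[
g(x_j,y_j)=\exp\big(\langle S_j,y_j\rangle-\tfrac12|S_j|^2\big),
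\]
where $S_j$ lists the vectors $\sqrt\Delta\,h(\Xb_t)$ for the grid times
$t\in[(j-1)u,ju)$.

\begin{lemma} \label{le:euler}
For all $t\le T$, $\E|X_t-\Xb_t|^2\le Cd\Delta$. For any grid time $s\le t$, $\Xb_t$ is a
$C^1$ function of $\Xb_s$ and the subsequent standardised increments of $W$, with
Lipschitz constant at most $C$.
\end{lemma}

\begin{proof}
By (F1), the map $z\mapsto z+f(z)\Delta$ has Lipschitz constant at most
$(1+2\lambda\Delta+L^2\Delta^2)^{1/2}$. The product of at most $T/\Delta$ such factors does
not exceed $2e^{\lambda T}$. By the Cauchy--Schwarz inequality, changes $z$ in the starting
point and $\zeta$ in the vector of standardised increments therefore change $\Xb_t$ by at
most $2e^{\lambda T}(|z|+L\sqrt T|\zeta|)$.

By (F2), $\|X_t-X_s\|_2\le2L\sqrt{d\Delta}$ whenever $|t-s|\le\Delta$. So $X$ satisfies the
Euler recursion up to a defect of $L^2$ norm at most $2L^2\Delta\sqrt{d\Delta}$ per step.
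Summing these defects, with the amplification factor $2e^{\lambda T}$, proves the first
claim.
\end{proof}

\subsection{Information Supply}

Recall that $\Pi_t$ is the law of $X_t$ given $(X_0,Y_0^t)$. Let
\begin{equation}
\phi(t):=\frac12\int_0^t\E|\Pi_sh|^2ds,\qquad c_0:=\frac u2\,\mu(|h|^2),\qquad
c_\ell:=\phi(\ell u)-\phi((\ell-1)u), \label{eq:centres}
\end{equation}
for $1\le\ell\le n$. Then $c_0-c_\ell=\frac12\E([\Pi]_{\ell u}-[\Pi]_{(\ell-1)u})$ is the
information supplied to the filter in the $\ell$th block, as in (\ref{eq:tele}).

\begin{lemma} \label{le:means}
The centres (\ref{eq:centres}) satisfy $uL^2d/2\ge c_0\ge\cdots\ge c_n\ge0$. In the Euler
model, $|\E\log q_{i,j}-c_{j-i}|\le Cd\sqrt\Delta$ for all $i\le j$ with $j\ge1$.
\end{lemma}

\begin{proof}
Conditioning also on the signal up to time $s$ can only increase the mean square of the
conditional expectation $\Pi_{s+t}h$. By the Markov property and stationarity, it then
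becomes $\E|\Pi_th|^2$. So $t\mapsto\E|\Pi_th|^2$ is non-increasing. It starts at
$\mu(|h|^2)$, and this proves the first claim.

For $i=j$ we have $\E\log q_{j,j}=\frac12\E|S_j|^2$, and the second claim follows from
Lemma \ref{le:euler} and (F2). For $i<j$ it is enough to show that
\begin{equation}
|\E\log Z_{i,j}-\phi((j-i)u)|\le Cd\sqrt\Delta. \label{eq:meanZ}
\end{equation}
Let $\cf$ be generated by $X_0$ and $(W_t)_{t\le iu}$. Let $H$ and $\bar H$ be the paths
$h(X)$ and $h(\Xb)$, regarded as elements of $L^2([iu,ju];\R^m)$. Let $\Lambda$ and
$\bar\Lambda$ be the $\cf$-conditional densities, with respect to Wiener measure, of the
increments of $Y$ and $\Yb$ over this interval. In the rest of this proof, $Y$ and $\Yb$
stand for these increments.

We have $\bar\Lambda(\Yb)=Z_{i,j}$. The innovations formula for the likelihood ratio
\cite[Chapter 7]{lish}, together with stationarity, gives
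$\E\log\Lambda(Y)=\phi((j-i)u)$. Now $\Lambda$ is a mixture of Cameron--Martin densities,
$\Yb-Y$ has derivative $\bar H-H$, and $(H,\bar H)$ is independent of $B$. Hence, almost
surely,
\[
\Lambda(\Yb)=\Lambda(Y)\int\exp\langle\zeta,\bar H-H\rangle\;\PR(H\in d\zeta\cond\cf,Y).
\]
The non-negativity of relative entropy, followed by Jensen's inequality, gives
\[
\E\log\bar\Lambda(\Yb)\ge\E\log\Lambda(\Yb)
 \ge\E\log\Lambda(Y)+\E\big\langle\E(H\cond\cf,Y),\bar H-H\big\rangle.
\]
By (F2) and Lemma \ref{le:euler}, $\E\|H\|^2+\E\|\bar H\|^2\le Cd$ and
$\E\|\bar H-H\|^2\le Cd\Delta$. So the last term is at least $-Cd\sqrt\Delta$. The same
argument applies with the two models exchanged, and (\ref{eq:meanZ}) follows.
\end{proof}

\subsection{Fluctuations}

\begin{lemma} \label{le:conc}
If $p\ge2$ and $\kappa p^2\le d$ then, in the Euler model,
\[
\|\log q_{i,j}-\E\log q_{i,j}\|_p\le Cp\sqrt{\kappa d}
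 \quad\text{for all $i\le j$ with $j\ge1$.}
\]
\end{lemma}

\begin{proof}
Let $\xi$ consist of $X_0$ and the standardised increments of $W$. Together with the
standardised increments of $B$, this forms a finite-dimensional random vector. By
tensorisation, its law satisfies the Poincar\'e inequality with constant $\kappa$, and
consequently has moments of all orders \cite[Chapter 4]{bgl}. For any $C^1$ function
$F\in L^p$ of this vector,
\begin{equation}
\|F-\E F\|_p\le p\sqrt{2\kappa}\,\|\nabla F\|_p. \label{eq:lp}
\end{equation}
We recall the standard argument. We may suppose that $F$ has median zero. So does
$G:=|F|^{p/2}\,\mathrm{sgn}\,F$, and hence
$\E G^2\le2\Var\,G\le\frac12\kappa p^2\,\E|F|^{p-2}|\nabla F|^2$. H\"older's inequality and
the bound $\|F-\E F\|_p\le2\|F\|_p$ give (\ref{eq:lp}).

Fix $i<j$. Let $S:=(S_{i+1},\ldots,S_j)$ and $\upsilon:=(y_{i+1},\ldots,y_j)=S+\beta$, where
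$\beta$ is standard Gaussian and independent of $\xi$. Let $z:=\Xb_{iu}$. Let $J$ be the
derivative of $S$ with respect to $\xi$, and let $J_0$ be its derivative with respect to
$z$ when the later increments of $W$ are held fixed.

By Lemma \ref{le:euler}, $J$ and $J_0$ have operator norms at most $C$. Each consists of at
most $T/\Delta$ blocks of rows, and each block has norm at most $C\sqrt\Delta$ and rank at
most $d$. So their Hilbert--Schmidt norms are at most $C\sqrt d$. It follows that $S$,
$J^*\beta$ and $J_0^*\beta$ have $L^2$ norms at most $C\sqrt d$; for the last two, this also
holds conditionally on $\xi$. Apply (\ref{eq:lp}) to $(1+|S|^2)^{1/2}$ and, conditionally
on $\xi$, to the same function of $J^*\beta$ and of $J_0^*\beta$. Since
$p\sqrt\kappa\le\sqrt d$, we obtain
\begin{equation}
\|S\|_p+\|J^*\beta\|_p+\|J_0^*\beta\|_p\le C\sqrt d. \label{eq:moments}
\end{equation}

The likelihood $Z_{i,j}$ is the mean of $\exp(\langle S,\upsilon\rangle-|S|^2/2)$ over the
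later increments of $W$, with $(z,\upsilon)$ fixed. Its logarithm is at most
$|\upsilon|^2/2$ and, by Jensen's inequality, is bounded below by a function of quadratic
growth. So $\log Z_{i,j}\in L^p$. Differentiation under the integral, and Bayes' formula,
give
\[
\nabla_\upsilon\log Z_{i,j}=\E(S\cond z,\upsilon),\qquad
\nabla_z\log Z_{i,j}=\E(J_0^*\beta\cond z,\upsilon).
\]
By (\ref{eq:moments}), both have $L^p$ norm at most $C\sqrt d$. The pair $(z,\upsilon)$ is a
$C^1$ function of $(\xi,\beta)$ with Lipschitz constant at most $C$. So (\ref{eq:lp}) gives
the required bound for $\log Z_{i,j}$, and hence for
$\log q_{i,j}=\log Z_{i,j}-\log Z_{i,j-1}$.

Finally, with the notation above for the pair $(j-1,j)$, we have
$\log q_{j,j}=|S|^2/2+\langle S,\beta\rangle$. Its gradient in $(\xi,\beta)$ is
$(J^*S+J^*\beta,\,S)$, and (\ref{eq:lp}) and (\ref{eq:moments}) apply once more.
\end{proof}

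\begin{proof}[Proof of Theorem \ref{th:main}]
Take
\[
n:=\big\lceil(d/(\kappa p^2))^{1/4}\big\rceil,\qquad\eps:=\delta/(96n^3),\qquad
\eta:=\delta/4.
\]
Take the least even $k$ for which $\Delta\le\delta^2/(Cd^2)$. Here $C$ is chosen large
enough that the error in Lemma \ref{le:means} is at most $1$, and that
\begin{equation}
\E|X_T-\Xb_T|^2\le\delta^2,\qquad\E\int_0^T|h(X_t)-h(\Xb_t)|^2dt\le\delta^2/4.
\label{eq:small}
\end{equation}

By Lemmas \ref{le:means} and \ref{le:conc} and Markov's inequality, there is a
$w_0\le Cp\sqrt{\kappa d}$ for which $\PR(|\log q_{i,j}-c_{j-i}|>w_0)\le e^{-5p}$. There are
at most $2n^2$ pairs $(i,j)$, and $2n^2e^{-5p}\le\eps$ because $n\le2d^{1/4}$. So (S1) holds
for the Euler model, with $\gamma=TL^2d/(2n)$.

The information $I(x_0;y\cond V)$ is at most the mean relative entropy of the law of $y$
started from $X_0$ with respect to its law started from $\E(X_0\cond V)$. Drive both Euler
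paths by the same noise. By the convexity of relative entropy, the information is then at
most half the mean-square distance between the two vectors $(S_1,\ldots,S_n)$. By Lemma
\ref{le:euler}, (S2) holds with $I_0=Ce_0$.

Proposition \ref{pr:abstract} now provides a sampler for the Euler model, with expected
error at most $\delta/2$. In that model, the bridges of $W$ and of $\Yb$ between grid points
are independent of each other and of $(V,x,y)$. So the completed output approximates the
law of $(X_0,W)$ given $(V,\Yb_0^T)$, with the same error.

We run this sampler on the increments of the actual observation $Y$. By the
Cameron--Martin formula, Pinsker's inequality and (\ref{eq:small}), the laws of
$(V,X_0,W,Y)$ and $(V,X_0,W,\Yb)$ are within $\delta/4$ in total variation. The quantity
$\E\|\hat Q-Q\|_{\TV}$ is the distance between the joint law of the data and the output,
and the joint law of the data and $(X_0,W)$. Replacing $\Yb$ by $Y$ moves each of these
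laws by at most $\delta/4$. The error is therefore at most $\delta$.

Since $\log(1/\eps)=O(p)$, the exponent in (\ref{eq:budget}) is at most
\[
C\big(d/n+np\sqrt{\kappa d}+e_0/\delta\big)
 \le C\big(d^{3/4}\kappa^{1/4}p^{1/2}+e_0/\delta\big).
\]
An elementary call takes $O(k(d^2+m))$ operations, and $k\le Cd^2/\delta^2$. Since
$p\le\sqrt d$, this factor is absorbed in (\ref{eq:cost}). A state or an observation block
consists of $O(k(d+m))$ numbers, which gives the bound on storage.
\end{proof}

\section{Long Time Intervals} \label{se:long}

If $\lambda=0$ then $C$ is polynomial in $T$, and Theorem \ref{th:main} already covers
horizons that grow like a small power of $d$. Much longer horizons can be handled if
distant observations have little influence. Suppose that $\sigma$ is the identity and
$V=X_0$. For $\tau>0$ let
\[
\chi(\tau):=\sup_{t\ge2\tau}\E\big\|\PR(X_\tau\in\cdot\cond X_0,Y_0^t)
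 -\PR(X_\tau\in\cdot\cond X_0,Y_0^{2\tau})\big\|_{\TV}.
\]
Consider the following on-line scheme. Set $X_0^*:=X_0$. At time $(j+2)\tau$, run the
algorithm of Theorem \ref{th:main} on $[j\tau,(j+2)\tau]$ from the state $X^*_{j\tau}$, and
let $X^*_{(j+1)\tau}$ be the value of the resulting Euler path at the midpoint. To sample
the filter at time $t$, run the algorithm from the most recently stored state up to time
$t$, and return the endpoint. Let $\hat\Pi_t$ be the law of this point given
$(X_0,Y_0^t)$. Between runs, the scheme retains one state and an observation window of
length $2\tau$.

\begin{proposition} \label{pr:long}
Under the hypotheses of Theorem \ref{th:main}, with $\sigma$ the identity and $V=X_0$, each
run costs at most (\ref{eq:cost}) with $T=2\tau$ and $e_0=0$, and
\[
\E\|\hat\Pi_t-\Pi_t\|_{\TV}\le\delta+\frac t\tau\big(\delta+\chi(\tau)\big)
\quad\text{for all }t>0.
\]
\end{proposition}

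\begin{remark}
Suppose that $\lambda=0$ and $\chi(\tau)\le d^be^{-\tau/b}$, with $b$, $L$ and $\kappa$
independent of $d$. For $t\ge1$, take $\delta=1/(4dt)$ and $\tau$ of order $\log(dt)$. The
error is then at most $1/d$ up to time $t$, at a cost of
$m\exp(d^{3/4}\log^{O(1)}(dt))$ per unit time. This is subexponential for
$t\le\exp(d^{\alpha})$, where $\alpha>0$ is a universal constant.
\end{remark}

\begin{proof}
Interpolate the Euler scheme by freezing its drift on each grid interval. Since $\sigma$ is
the identity, Girsanov's theorem bounds the relative entropy of the law of $(X,Y)$, with
respect to that of the interpolated Euler pair, by
\[
\frac12\E\int_0^T\big(|f(X_s)-f(X_{s'})|^2+|h(X_s)-h(X_{s'})|^2\big)\,ds\le Cd\Delta,
\]
where $s'$ is the last grid time not exceeding $s$. With the constant in the choice of
$\Delta$ enlarged if necessary, the two laws are within $\delta/4$ in total variation. The
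transfer argument in the proof of Theorem \ref{th:main} then shows that the computed Euler
states sample the posterior of $X$ at the grid times, with expected error at most $\delta$.
The midpoint is a grid time because $k$ is even.

Let $j\tau$ be the time of the most recently stored state. Given $Y_0^t$, the variables
$X_0,X_\tau,\ldots,X_{j\tau},X_t$ form a Markov chain, whose transition from time $i\tau$
depends on the observations only through $Y_{i\tau}^t$. The distance between the laws of
two Markov chains with a common starting point is at most the sum of the distances
between their kernels, each averaged under the first chain. Take the first chain to be
this posterior, and the second to be the scheme. For $i<j$ we have $t-i\tau\ge2\tau$, and
so, by stationarity, the $i$th term has mean at most $\chi(\tau)+\delta$. The last term has
mean at most $\delta$. Since $j\le t/\tau$, the result follows.
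\end{proof}

\section{Examples} \label{se:examples}

\subsection{Contractive Signals}

Suppose that (F1) holds, and that
$\langle z-z',f(z)-f(z')\rangle\le-\alpha|z-z'|^2$ for some $\alpha>0$. The signal has a
unique invariant law $\mu$, and its semigroup satisfies
$|\nabla P_t\varphi|\le e^{-\alpha t}P_t|\nabla\varphi|$. The identity
$\Var_\mu(\varphi)=\int_0^\infty\mu(|\sigma^*\nabla P_t\varphi|^2)\,dt$ then gives (F3), with
$\kappa=\max\{1,L^2/(2\alpha)\}$. We have $\mu(f)=0$. If $h$ is also centred, then (F3),
applied to each component, gives $\mu(|f|^2+|h|^2)\le2\kappa L^2d$. So (F2) holds after
enlarging $L$.

Theorem \ref{th:main} thus applies, with $\lambda=0$, to every such signal and every
centred $C^1$ Lipschitz sensor. The sensor may be non-injective, may couple all the
coordinates, and may have any fixed gain.

\subsection{A Nonequilibrium Steady State}

Let $U(z)=\sum_{i=1}^dU_0(z^i)$, where $U_0$ is a smooth multi-well potential that is
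quadratic and strictly convex outside a compact set. Let $\Omega$ be a skew-symmetric
matrix, let $\sigma$ be the identity, and let
\[
f=-\tfrac12\nabla U+\Omega\nabla U.
\]
The product measure $\mu\propto e^{-U}$ is invariant and, by tensorisation, satisfies (F3)
with $\kappa$ independent of $d$. For any centred $C^1$ Lipschitz sensor, (F1) and (F2)
hold with a constant $L$ depending only on $U_0$, $\|\Omega\|$ and the Lipschitz constant of
$h$. This signal is in general neither contractive nor reversible, and $\Omega$ may couple
every pair of coordinates.

\subsection{Two Embeddings of Static Inference}

Remark \ref{re:main}(i) requires $e_0$ and $\kappa$ to be smaller than $d$. Once either
reaches order $d$, the class of models contains static inverse problems with arbitrary
Lipschitz forward maps.

First take $f=0$, $\sigma=0$, $\mu$ standard Gaussian and $V$ constant. Then $\kappa=1$ and
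$e_0=d$. Filtering is now the problem of sampling a Gaussian vector given a noisy value of
$h$ at that vector.

Next, let the state be $(\zeta,z,z')\in\R^2\times\R^d\times\R^d$, and let it be known at
time $0$. The ``clock'' $\zeta$ rotates at unit angular speed on the circle of radius
$\sqrt d$, the component $z$ is a standard Ornstein--Uhlenbeck process, and
\[
dz'=\psi(\zeta/\sqrt d)\tanh(z-z')\,dt,\qquad h=\psi(-\zeta/\sqrt d)\,\Phi(z').
\]
Here $\tanh$ acts on each coordinate; $\psi\ge0$ is smooth, compactly supported in an open
half-plane bounded by a line through the origin, and not identically zero on the unit
circle; and $\Phi$ is any $C^1$ Lipschitz map with $|\Phi|=O(\sqrt d)$. A stationary version
satisfies (F1) and (F2) with $L$ independent of $d$. The register $z'$ is loaded with noise
while the sensor is off, and is frozen while the sensor is on. So each revolution poses a
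static inverse problem for $\Phi$. Each coordinate of the clock has variance $d/2$, which
forces $\kappa\ge d/2$. Thus (F3) serves to exclude a macroscopic clock, which would make
the stationarity in (\ref{eq:tele}) hold only on average.

\section{Concluding Remarks} \label{se:concl}

The quadratic variation in (\ref{eq:qv}) has two computational meanings. Its total value
is the price of reweighting the prior in a single step. Its increment over one short
block is the price of the recursion (R1--R4), apart from fluctuations. For stationary
Lipschitz signals with a Poincar\'e inequality, this removes the exponential cost of
tracking. The only term in (\ref{eq:cost}) that can then be of order $d$ comes from
uncertainty about the initial state.

The result is a statement about complexity, and the algorithm is not offered as a
practical one. Its guarantee is an average over data generated by the model. We have not
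proved a lower bound. In particular, the last two examples show only that removing the
restriction on $e_0$ or on $\kappa$ would yield subexponential algorithms for general
static inverse problems. Hardness results for static posterior sampling, in a different
setting and under cryptographic assumptions, are given in \cite{gjppx}. Whether the
exponent $3/4$ can be lowered is open, as is the cost over very long horizons when no
forgetting is assumed.

Proposition \ref{pr:abstract} makes no use of diffusions or of Gaussian noise. It needs
only a simulator, a likelihood, and predictive log-likelihoods that concentrate about a
decreasing function of the lag. Extensions to multiplicative noise, jump signals or
counting observations therefore depend on establishing the analogues of Lemmas
\ref{le:means} and \ref{le:conc} for those models.

\begin{thebibliography}{99}

\bibitem{bgl} D.~Bakry, I.~Gentil and M.~Ledoux, \emph{Analysis and Geometry of Markov
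Diffusion Operators}, Springer, 2014.

\bibitem{bbl} T.~Bengtsson, P.~Bickel and B.~Li, Curse-of-dimensionality revisited:
collapse of the particle filter in very large scale systems, \emph{IMS Collections}
\textbf{2} (2008) 316--334.

\bibitem{bcjkz} A.~Beskos, D.~Crisan, A.~Jasra, K.~Kamatani and Y.~Zhou, A stable particle
filter for a class of high-dimensional state-space models, \emph{Adv. Appl. Probab.}
\textbf{49} (2017) 24--48.

\bibitem{bhl} D.~Brigo, B.~Hanzon and F.~Le~Gland, Approximate nonlinear filtering by
projection on exponential manifolds of densities, \emph{Bernoulli} \textbf{5} (1999)
495--534.

\bibitem{chdi} S.~Chatterjee and P.~Diaconis, The sample size required in importance
sampling, \emph{Ann. Appl. Probab.} \textbf{28} (2018) 1099--1135.

\bibitem{djm} D.~L.~Donoho, A.~Javanmard and A.~Montanari, Information-theoretically optimal
compressed sensing via spatial coupling and approximate message passing, \emph{IEEE Trans.
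Inform. Theory} \textbf{59} (2013) 7434--7464.

\bibitem{dunc} T.~E.~Duncan, On the calculation of mutual information, \emph{SIAM J. Appl.
Math.} \textbf{19} (1970) 215--220.

\bibitem{gjppx} S.~Gupta, A.~Jalal, A.~Parulekar, E.~Price and Z.~Xun, Diffusion posterior
sampling is computationally intractable, arXiv:2402.12727.

\bibitem{kru} S.~Kudekar, T.~Richardson and R.~Urbanke, Threshold saturation via spatial
coupling: why convolutional LDPC ensembles perform so well over the BEC, \emph{IEEE Trans.
Inform. Theory} \textbf{57} (2011) 803--834.

\bibitem{lcl} M.~Lin, R.~Chen and J.~S.~Liu, Lookahead strategies for sequential Monte
Carlo, \emph{Statist. Sci.} \textbf{28} (2013) 69--94.

\bibitem{lish} R.~S.~Liptser and A.~N.~Shiryaev, \emph{Statistics of Random Processes I},
2nd edition, Springer, 2001.

\bibitem{myz} Y.~Meng, S.~S.-T.~Yau and Z.~Zhang, Tensor train methods for high-dimensional
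nonlinear filtering problems with correlated noise, arXiv:2605.25677.

\bibitem{nls} C.~A.~Naesseth, F.~Lindsten and T.~B.~Sch\"on, Nested sequential Monte Carlo
methods, arXiv:1502.02536.

\bibitem{newt} N.~J.~Newton, Information geometric nonlinear filtering, \emph{Infin. Dimens.
Anal. Quantum Probab. Relat. Top.} \textbf{18} (2015) 1550014.

\bibitem{ning} N.~Ning, Twisted block particle filters: a local particle-system change of
measure for high-dimensional state-space models, arXiv:2611.28848.

\bibitem{paio} J.~Park and E.~L.~Ionides, Inference on high-dimensional implicit dynamic
models using a guided intermediate resampling filter, \emph{Stat. Comput.} \textbf{30}
(2020) 1497--1522.

\bibitem{reva} P.~Rebeschini and R.~van~Handel, Can local particle filters beat the curse of
dimensionality?, \emph{Ann. Appl. Probab.} \textbf{25} (2015) 2809--2866.

\bibitem{shac} R.~D.~Shachter, Evaluating influence diagrams, \emph{Oper. Res.} \textbf{34}
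(1986) 871--882.

\bibitem{mfyy} \emph{Solving arbitrarily high-dimensional nonlinear filtering problem in
real time via mean-field approximation}, preprint, arXiv:2612.38861.

\bibitem{skp} S.~C.~Surace, A.~Kutschireiter and J.-P.~Pfister, How to avoid the curse of
dimensionality: scalability of particle filters with and without importance weights,
\emph{SIAM Rev.} \textbf{61} (2019) 79--91.

\end{thebibliography}

\end{document}
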